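\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\LC}{\nabla^g}
\newcommand{\RR}{\mathbb R}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}{\lrcorner}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Curvature symmetries of the $Spin(7)$ torsion connection]{Riemannian curvature symmetries of the $Spin(7)$ torsion connection: the local classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

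\begin{abstract}
We classify the $Spin(7)$--manifolds whose torsion connection has curvature $R\in S^2\Lambda^2$ and vanishing trace-free Ricci tensor. Neither compactness nor any condition on the Lee form is assumed. The curvature then satisfies the Riemannian first Bianchi identity. Either the torsion is parallel for the Levi-Civita connection, or the space is locally the product of a line with the round $7$-sphere or with the sine cone over a nearly K\"ahler $6$-manifold. The only complete simply connected space of the second kind is $S^7\times\RR$.

In every dimension, we classify the connections with skew-symmetric torsion which satisfy the Riemannian first Bianchi identity and have a parallel spinor. On compact $Spin(7)$--manifolds we also treat Ricci flat instantons, and we remove the Ricci hypothesis when the Lee form is closed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

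The gravitino equation of heterotic string theory asks for a spinor which is parallel for a metric connection with torsion $3$-form \cite{Str}. In dimension eight every $Spin(7)$--structure $\Phi$ provides a solution. By a theorem of Ivanov \cite{I1}, exactly one metric connection $\nabla$ with totally skew-symmetric torsion $T$ preserves $\Phi$. It is called the \emph{torsion connection}. If $T=0$, its curvature $R$ has all the Riemannian symmetries and its Ricci tensor $Ric$ vanishes. One would like to know which structures with $T\neq0$ share these properties.

Ivanov and Petkov \cite{IP} studied this question under two hypotheses: the manifold is compact, and the Lee form $\theta$ satisfies $d\theta\in spin(7)$. Under them, they proved in \cite[Theorem~1.3]{IP} that
\begin{equation}\label{s2l2}
R(X,Y,Z,V)=R(Z,V,X,Y),\qquad Ric=0
\end{equation}
is equivalent to $\LC T=0$. Under the same hypotheses, \cite[Theorem~1.5]{IP} shows that the Riemannian first Bianchi identity
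\begin{equation}\label{RB}
R(X,Y,Z,V)+R(Y,Z,X,V)+R(Z,X,Y,V)=0
\end{equation}
is equivalent to $\LC T=\nabla T=0$. Related results are known for $G_2$--structures of constant type \cite{IS1}, \cite[Theorem~1.2]{IPU}, and for compact $SU(4)$--structures with parallel Nijenhuis tensor \cite[Theorem~1.3]{I2}. The $Spin(7)$--manifolds with $\LC T=\nabla T=0$ are listed by Moroianu and Schwahn \cite[Theorem~E]{MS}, following \cite{AFF,Pap}.

We remove both hypotheses and weaken the condition on the Ricci tensor. One further family of solutions then appears.

\begin{dfn}\label{model}
Let $(Y,g)$ be a spin $7$-manifold with real unit spinors $\psi_0,\chi$ satisfying
\[
\LC_X\psi_0=\tfrac12X\cdot\psi_0,\qquad \LC_X\chi=-\tfrac12X\cdot\chi .
\]
Let $T$ be \emph{three times} the torsion of the characteristic connection of the nearly parallel $G_2$--structure defined by $\psi_0$. We call $(Y,g,T)$, and any homothetic copy of it, a \emph{sine-cone model}.
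\end{dfn}

By Lemma~\ref{sine}, such a metric is locally that of the round $S^7$ or a sine cone $dt^2+\sin^2t\,g_N$ over a nearly K\"ahler $6$-manifold $N$, and every $N$ occurs. On $S^7$ one obtains the flat connection of Cartan and Schouten \cite{CS,AF}. If $N$ does not have constant curvature, the connection is not flat.

Our main result is

\begin{thrm}\label{main}
Let $(M,\Phi)$ be a connected $Spin(7)$--manifold. The following conditions on the torsion connection are equivalent:
\begin{itemize}
\item[a)] $R\in S^2\Lambda^2$ and $Ric=\lambda g$ for some function $\lambda$;
\item[b)] $R\in S^2\Lambda^2$ and $Ric=0$;
\item[c)] $R$ satisfies the Riemannian first Bianchi identity;
\item[d)] either $\LC T=0$, or $(M,g,T)$ is locally the product of a line and a sine-cone model.
\end{itemize}
If $\LC T=0$, then $\nabla T=0$ and $d\theta\in spin(7)$. Moreover, either $T=0$ or $M$ is locally one of
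\begin{equation}\label{list}
S^3\times\RR\times X^4,\qquad S^3\times S^3\times\RR^2,\qquad SU(3).
\end{equation}
Here $X^4$ is hyperk\"ahler, the compact groups carry bi-invariant metrics and flat Cartan connections, and the other factors have no torsion.

In the second alternative of d), the tensors $\LC T$ and $\nabla T$ vanish nowhere, and $d\theta\in spin(7)$ holds only on a nowhere dense set. All these products occur.
\end{thrm}

In particular, Theorems~1.3 and~1.5 of \cite{IP} are true without compactness, and their hypothesis on the Lee form excludes exactly the sine-cone models. For complete metrics we obtain

\begin{cor}\label{complete}
Let $(M,\Phi)$ be a complete connected $Spin(7)$--manifold satisfying the conditions of Theorem~\ref{main}. Then either $T=0$, or its universal cover is one of the spaces \eqref{list}, or its universal cover is $S^7\times\RR$ with the flat Cartan--Schouten connection.
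\end{cor}

The step from c) to d) is a case of the following holonomy theorem, valid in every dimension.

\begin{thrm}\label{hol}
Let $\nabla$ be a metric connection on $(M^n,g)$ with totally skew-symmetric torsion $T$ which satisfies \eqref{RB}. Then locally, and globally if $M$ is complete and simply connected,
\[
(M,g,T)=(M_0,g_0,0)\times(M_1,g_1,T^1)\times\dots\times(M_r,g_r,T^r),
\]
where for each $i\ge1$ one of the following holds:
\begin{itemize}
\item[(i)] $T^i$ is parallel for the Levi-Civita connection and is at each point the Cartan $3$-form of a compact simple Lie algebra;
\item[(ii)] the holonomy algebra of $\nabla$ on $M_i$ is $so(\dim M_i)$;
\item[(iii)] $M_i$ is a nearly parallel $G_2$--manifold and $T^i$ is three times its characteristic torsion.
\end{itemize}
If $\nabla$ has a non-zero parallel spinor, then $M_0$ has a parallel spinor, and each other factor is locally a compact simple Lie group with a flat Cartan connection or a sine-cone model. Conversely, every such product satisfies \eqref{RB} and locally has a $\nabla$-parallel spinor.
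\end{thrm}

On compact manifolds either condition in \eqref{s2l2} can be relaxed. Recall that $\nabla$ is a \emph{$Spin(7)$--instanton} if $R\in spin(7)\otimes spin(7)$. This follows from $R\in S^2\Lambda^2$.

\begin{thrm}\label{inst}
On a compact connected $Spin(7)$--manifold, the torsion connection is a Ricci flat $Spin(7)$--instanton if and only if it satisfies \eqref{RB}. Hence Corollary~\ref{complete} applies.
\end{thrm}

For compact $SU(4)$--instantons with parallel Nijenhuis tensor, \eqref{RB} was obtained in \cite[Theorem~1.3]{I2}. The next result removes the Ricci condition from the hypotheses of \cite[Corollary~1.4]{IP}, with $\nabla T=0$ as the conclusion.

\begin{thrm}\label{closed}
Let $(M,\Phi)$ be a connected $Spin(7)$--manifold with $d\theta=0$ and $R\in S^2\Lambda^2$. If $\|\theta\|$ attains its maximum, for instance if $M$ is compact, then $\nabla T=0$.
\end{thrm}

Example~\ref{cigar} shows that the Ricci condition in Theorem~\ref{main} and the maximum in Theorem~\ref{closed} cannot be omitted, even for complete metrics. Example~\ref{ten} shows that the analogue of the implication b)$\Rightarrow$c) fails in dimension ten.

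\begin{conv}
Vectors and covectors are identified by the metric, and repeated indices are summed over an orthonormal frame $\{e_i\}$. The symbols $\la\,,\ra$ and $\|\cdot\|$ denote full tensor contraction. Thus $F\wedge*G=\frac1{24}\la F,G\ra\,vol$ for $4$-forms. For a form $F$ we write $F_X=X\ip F$ and $F_j=e_j\ip F$. A $2$-form $\alpha$ is also viewed as the endomorphism $X\mapsto X\ip\alpha$, and $\alpha_*$ is its action on tensors. Clifford multiplication satisfies $X\cdot X=-\|X\|^2$.
\end{conv}

\section{Preliminaries}

\subsection{The curvature of a connection with skew-symmetric torsion}
Let $\nabla_X=\LC_X+\frac12T_X$, where $T$ is a $3$-form. We use $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ and $Ric_{jk}=R_{ijki}$. Put
\[
\sigma=\tfrac12T_j\wedge T_j,\qquad \nabla T=A+\Theta,\qquad B=3A+\sigma,
\]
where the $4$-form $A$ is the totally skew-symmetric part of $\nabla T$. The following formulas are standard \cite{FI,IS}, \cite[Section~2]{IP}:
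\begin{gather}
(T_X)_*T=-\sigma_X,\qquad \LC T=\nabla T+\tfrac12\sigma,\qquad dT=4A+2\sigma,\qquad \sigma_{ijkl}T_{jkl}=0,\label{basic}\\
R_{ijkl}+R_{iklj}+R_{iljk}=\tfrac12dT_{ijkl}+\nabla_iT_{jkl}=B_{ijkl}+\Theta_{ijkl}.\label{b1}
\end{gather}
Moreover, $R\in S^2\Lambda^2$ if and only if $\Theta=0$ \cite[Lemma~3.4]{I}, and in that case $\delta T=0$ and $Ric$ is symmetric. It follows that
\begin{equation}\label{RBeq}
\text{\eqref{RB} holds}\iff B=0\ \text{ and }\ \Theta=0\iff \nabla T=-\tfrac13\sigma .
\end{equation}
The second Bianchi identity is
\begin{equation}\label{b2}
\sum_{cycl(ijk)}\big(\nabla_iR_{jklm}+T_{ijs}R_{sklm}\big)=0 .
\end{equation}
Define the vector field
\[
W_i=3R_{ijkl}T_{jkl}=(B_{ijkl}+\Theta_{ijkl})T_{jkl}.
\]
If $Ric$ is symmetric, contracting \eqref{b2} twice gives (compare \cite[Proposition~3.5]{IS})
\begin{equation}\label{b2c}
\nabla_iScal-2\nabla_jRic_{ij}+\tfrac13W_i=0 .
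\end{equation}
If $R\in S^2\Lambda^2$, then \eqref{basic} gives
\begin{equation}\label{W}
W_i=B_{ijkl}T_{jkl}=3A_{ijkl}T_{jkl}=\tfrac32\nabla_i\|T\|^2 .
\end{equation}

\subsection{Identities in dimension eight}
On an oriented $8$-manifold, a self-dual $4$-form $F$ satisfies
\begin{equation}\label{sd}
T\wedge F=\tfrac16\,(F_{ijkl}T_{jkl}\,e_i)\ip\, vol .
\end{equation}
This is checked by wedging both sides with a $1$-form.

\begin{lemma}\label{wedge}
In dimension eight $\sigma\wedge\sigma=0$. If $R\in S^2\Lambda^2$, then
\begin{equation}\label{dTB}
d(T\wedge A)=4A\wedge A-\sigma\wedge A,\qquad 3\,d(T\wedge B)=4B\wedge B-\sigma\wedge B .
\end{equation}
\end{lemma}

\begin{proof}
For any $4$-form $F$, the $9$-form $T\wedge T_j\wedge F$ vanishes. Contract it with $e_j$ and sum to get
\begin{equation}\label{nine}
T\wedge T_j\wedge F_j=2\sigma\wedge F .
\end{equation}
We have $T_j\wedge\sigma_j=T_j\wedge(e_j\ip T_k)\wedge T_k=0$, because $e_j\ip T_k$ is skew-symmetric in $j,k$ while $T_j\wedge T_k$ is symmetric. So \eqref{nine} with $F=\sigma$ gives $\sigma\wedge\sigma=0$.

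Now let $R\in S^2\Lambda^2$. Then $C=\LC T=\frac14dT$ is a closed $4$-form, and
\[
C=A+\tfrac12\sigma=\tfrac13B+\tfrac16\sigma .
\]
Hence $dA=dB=-\frac12d\sigma$. Furthermore
\[
d\sigma=e_i\wedge\LC_i\sigma=e_i\wedge(e_j\ip C_i)\wedge T_j=-3C_j\wedge T_j .
\]
By \eqref{nine}, $T\wedge dA=T\wedge dB=3\sigma\wedge C$. For $F=A$ or $F=B$ we therefore have $d(T\wedge F)=4C\wedge F-3\sigma\wedge C$. Inserting the two expressions for $C$ gives \eqref{dTB}.
\end{proof}

\section{The $Spin(7)$--structure and its torsion connection}

We follow the conventions of \cite{IP}. The fundamental form $\Phi$ is self-dual and $\Phi_{iabc}\Phi_{jabc}=42\delta_{ij}$. The map $\alpha\mapsto\alpha\ip\Phi=\frac12\alpha_{ij}\Phi_{ijkl}$ has eigenvalue $1$ on $\Lambda^2_{21}=spin(7)$ and eigenvalue $-3$ on $\Lambda^2_7$. A $4$-form $F$ with $F_{iabc}\Phi_{jabc}=0$ lies in $\Lambda^4_{27}$ and is self-dual \cite[Proposition~2.8]{Kar}. Subtracting a multiple of $\Phi$, we see that
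\begin{equation}\label{sdcrit}
F_{iabc}\Phi_{jabc}=c\,\delta_{ij}\quad\Longrightarrow\quad *F=F .
\end{equation}
The structure corresponds to a $\nabla$-parallel real chiral unit spinor $\psi$, and $spin(7)$ consists of the $2$-forms annihilating $\psi$.

It is convenient to rescale the Lee form and to put $\vt=\frac76\theta$. We take the following identities from \cite[Section~4]{IP}. They hold for every $Spin(7)$--structure.
\begin{gather}
T_{klm}=\tfrac12\big(T_{ijk}\Phi_{ijlm}+T_{ijl}\Phi_{ijmk}+T_{ijm}\Phi_{ijkl}\big)+\vt_s\Phi_{sklm},\qquad \vt_i=\tfrac16\Phi_{ijkl}T_{jkl},\label{tor}\\
\la\sigma,\Phi\ra=2\|T\|^2-12\|\vt\|^2,\qquad \delta T=d\vt\ip\Phi-T_\vt .\label{lee}
\end{gather}
Since $R_{ijab}\Phi_{abkl}=2R_{ijkl}$, we have $R_{iabc}\Phi_{jabc}=-2Ric_{ij}$. If $R\in S^2\Lambda^2$, this and \eqref{tor} give
\begin{equation}\label{ric}
Ric_{ij}=-\tfrac16B_{iabc}\Phi_{jabc}=-3\nabla_i\vt_j-\tfrac16\sigma_{iabc}\Phi_{jabc},\qquad \nabla_i\vt_j=\tfrac16A_{iabc}\Phi_{jabc}.
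\end{equation}

The first identity in the next lemma is the Yang--Mills equation with torsion; compare \cite{IPU}.

\begin{lemma}\label{YM}
If $\nabla$ is a $Spin(7)$--instanton, in particular if $R\in S^2\Lambda^2$, then
\begin{gather}
\nabla_iR_{ijkl}=\vt_iR_{ijkl},\qquad \nabla_iRic_{ij}=\vt_iRic_{ij},\label{ym}\\
\dv W-\vt(W)=\la A,B\ra+\|\Theta\|^2 .\label{divW}
\end{gather}
\end{lemma}

\begin{proof}
Let $r\in spin(7)$. Contracting the formula \eqref{tor} for $T_{skp}$ with $r_{sk}$ gives
\[
T_{skp}r_{sk}=T_{ijs}\Phi_{ijkp}r_{sk}+T_{ijp}r_{ij}+2\vt_ar_{ap}.
\]
Thus $T_{ijs}\Phi_{ijkp}r_{sk}=-2\vt_ar_{ap}$. Contract \eqref{b2} with $\Phi_{ijkp}$ and apply this to $r_{sk}=R_{sklm}$. The result is $2\nabla_iR_{iplm}-2\vt_aR_{aplm}=0$. This is the first identity in \eqref{ym}, and the second is its trace.

By \eqref{b1} it follows that $\nabla_i(B+\Theta)_{ijkl}=\vt_i(B+\Theta)_{ijkl}$. Hence
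\[
\dv W=\nabla_iW_i=\vt(W)+\la B+\Theta,A+\Theta\ra .
\]
Since $\Theta$ is orthogonal to all $4$-forms, \eqref{divW} follows.
\end{proof}

\begin{lemma}\label{blocks}
Suppose that $R\in S^2\Lambda^2$ and $d\vt=0$. Then $T_\vt=0$, and $K=\nabla\vt=\LC\vt$ is symmetric. At each point where $\vt\ne0$, at least one of the following holds:
\begin{itemize}
\item[$(\alpha)$] $\sigma=0$ and $\nabla_\vt\sigma=0$;
\item[$(\beta)$] for some number $\kappa$, we have $\nabla_\vt T=\kappa T$, $K\vt=\kappa\vt$, and $K=\kappa$ on $(\ker T)^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\delta T=0$, \eqref{lee} gives $T_\vt=0$. So $\nabla\vt=\LC\vt$, which is symmetric. Differentiating $T_\vt=0$ yields
\begin{equation}\label{TK}
T(KX,Y,Z)=A(\vt,X,Y,Z)=(\nabla_\vt T)(X,Y,Z).
\end{equation}
In particular $T(KX,Y,Z)=T(X,KY,Z)$. Therefore $K$ preserves $\ker T$, and $T$ is a sum of $3$-forms with trivial kernel on the eigenspaces of $K$ in $(\ker T)^\perp$. Such forms do not exist in dimensions $1$, $2$ and $4$.

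Where $\vt\neq0$ we have $T\neq0$ and $\dim(\ker T)^\perp\le7$. So there is either one eigenspace, or there are two of dimension three. In the first case \eqref{TK} gives $\nabla_\vt T=\kappa T$, and then $K\vt=\nabla_\vt\vt=\kappa\vt$ by \eqref{tor}. In the second case $T+\varepsilon\nabla_\vt T$ is, for every $\varepsilon$, a linear combination of the volume forms of two orthogonal $3$-spaces. Its associated $4$-form $\sigma$ vanishes, which gives $(\alpha)$.
\end{proof}

\section{The Riemannian first Bianchi identity. Proof of Theorems~\ref{inst} and~\ref{closed}}

The following proposition replaces the integration over $M$ used in \cite{IP}. Its proof computes $\dv W$ in two ways, once from the Yang--Mills equation and once from self-duality.

\begin{prop}\label{key}
If the torsion connection of a $Spin(7)$--manifold has $R\in S^2\Lambda^2$ and $Ric=\lambda g$ for a function $\lambda$, then $\lambda=0$ and \eqref{RB} holds.
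\end{prop}

\begin{proof}
By \eqref{ric} and \eqref{sdcrit}, $B$ is self-dual. Then \eqref{sd} and \eqref{W} give $T\wedge B=\frac16W\ip\,vol$, and the second identity in \eqref{dTB} becomes
\[
12\dv W=4\|B\|^2-\la B,\sigma\ra .
\]
On the other hand, \eqref{divW} with $\Theta=0$ and $3A=B-\sigma$ reads
\[
3\dv W-3\vt(W)=\|B\|^2-\la B,\sigma\ra .
\]
Subtracting, we obtain
\begin{equation}\label{normB}
\|B\|^2=3\dv W+\vt(W).
\end{equation}
From \eqref{ym} and \eqref{b2c} we also have
\begin{equation}\label{dl}
d\lambda=\lambda\vt,\qquad W=-18\lambda\vt .
\end{equation}
If $\lambda\equiv0$, then $W=0$, so $B=0$ by \eqref{normB}, and \eqref{RB} follows from \eqref{RBeq}. It remains to show that the open set $U=\{\lambda\ne0\}$ is empty.

Suppose it is not. On $U$ the form $\vt=d\log|\lambda|$ is closed. It cannot vanish identically on $U$, since then \eqref{dl}, \eqref{normB} and \eqref{ric} would give $\lambda=0$. Fix a point of $U$ where $\vt\neq0$. By \eqref{ric},
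\begin{equation}\label{Kl}
3K_{ij}+\lambda\delta_{ij}=-\tfrac16\sigma_{iabc}\Phi_{jabc}.
\end{equation}
Since $\sigma_X=0$ for $X\in\ker T$, we have $K=-\lambda/3$ on $\ker T$, which contains $\vt$.

In case $(\alpha)$ of Lemma~\ref{blocks}, \eqref{Kl} gives $K=-\frac\lambda3g$. In case $(\beta)$ we get $\kappa=-\lambda/3$, and again $K=-\frac\lambda3g$. The trace of \eqref{Kl} and \eqref{lee} now give $\|T\|^2=6\|\vt\|^2$. Then \eqref{TK} yields
\[
\vt\big(\|T\|^2\big)=-\tfrac23\lambda\|T\|^2=-4\lambda\|\vt\|^2 .
\]
But \eqref{W} and \eqref{dl} give $\vt(\|T\|^2)=-12\lambda\|\vt\|^2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{inst}}
If \eqref{RB} holds, then $R\in S^2\Lambda^2$, so $\nabla$ is an instanton, and $Ric=0$ by \eqref{ric}.

Conversely, let $\nabla$ be a Ricci flat instanton. The tensor $R^s_{ijkl}=\frac12(R_{ijkl}+R_{klij})$ lies in $spin(7)\otimes spin(7)$ and has zero Ricci contraction. By \eqref{b1}, its cyclic sum is $B$. Hence $B_{iabc}\Phi_{jabc}=0$, and $B$ is self-dual.

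By \eqref{b2c} we have $W=0$, so \eqref{divW} gives
\[
\la B,\sigma\ra=\|B\|^2+3\|\Theta\|^2 .
\]
Since $dT=\frac13(4B+2\sigma)$ and $\sigma\wedge\sigma=0$, we get
\[
d(T\wedge dT)=\tfrac{16}9\,(B\wedge B+\sigma\wedge B)=\tfrac2{27}\big(2\|B\|^2+3\|\Theta\|^2\big)\,vol .
\]
Stokes' theorem gives $B=0$ and $\Theta=0$, which is \eqref{RB}.\qed

\subsection{Proof of Theorem~\ref{closed}}
Put $m=\|\vt\|^2$ and $s=\la\sigma,\Phi\ra$, so that $\|T\|^2=\frac12s+6m$. By Lemma~\ref{blocks}, $T_\vt=0$ and hence $\sigma_\vt=0$. Thus \eqref{ric} gives
\[
Ric(\vt,\cdot)=-3K\vt=-\tfrac32dm,\qquad Scal=-3\tr K-\tfrac16s .
\]
Substituting these, \eqref{ym} and \eqref{W} into \eqref{b2c}, we find
\begin{equation}\label{first}
3\tr K=\tfrac1{12}s+6m+const .
\end{equation}
Because $T_\vt=0$, the Riemannian Ricci tensor satisfies $Ric^g(\vt,\vt)=Ric(\vt,\vt)$. The Bochner formula for the closed form $\vt$ therefore reads
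\[
\tfrac12\LC_i\LC_im=\|K\|^2+\vt(\tr K)-\tfrac32\vt(m)=\|K\|^2+\tfrac12\vt(m)+\tfrac1{36}\vt(s).
\]

Where $\vt\ne0$ we have $m\,\vt(s)=s\,\vt(m)$. Indeed, both sides vanish in case $(\alpha)$ of Lemma~\ref{blocks}, and both equal $2\kappa ms$ in case $(\beta)$. So on the open set $\{m>0\}$,
\[
\LC_i\LC_im-\Big(1+\frac{s}{18m}\Big)\vt(m)=2\|K\|^2\ge0 .
\]
If the maximum of $m$ is positive, the strong maximum principle shows that the closed set where it is attained is also open. Then $m$ is constant and $K=0$. If the maximum is zero, the same conclusions are trivial.

Now \eqref{first} shows that $\|T\|$ is constant, so $W=0$. By \eqref{ric} and \eqref{sdcrit}, $A$ is self-dual, and \eqref{sd} and \eqref{W} give $T\wedge A=0$. The first identity in \eqref{dTB} then yields $4\|A\|^2=\la A,\sigma\ra$. On the other hand, \eqref{divW} yields $3\|A\|^2+\la A,\sigma\ra=0$. Hence $\nabla T=A=0$.\qed

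\section{Proof of Theorem~\ref{hol}}

In this section the dimension is arbitrary. Put
\[
D_X=\nabla_X-\tfrac13T_X=\LC_X+\tfrac16T_X ,
\]
which is the metric connection with torsion $\frac13T$. By \eqref{basic} and \eqref{RBeq}, the identity \eqref{RB} is equivalent to $DT=0$; this observation goes back to \cite{AF}, see also \cite{IS}. We assume it from now on, and work on a simply connected manifold.

We use the skew-torsion holonomy theorem of Olmos--Reggiani \cite{OR} and Nagy \cite{Na} in the following form. \emph{Let $\mathfrak k\subsetneq so(V)$ be an irreducible subalgebra, and let $T$ be a $3$-form with $T_X\in\mathfrak k$ for all $X$. Then $T$ is $\mathfrak k$-invariant.} Agricola and Friedrich \cite{AF} applied this theorem to flat connections. Lemma~\ref{spread} below needs only a reduction of the holonomy.

\subsection{The splitting}
This step follows \cite{AFF,MS}. At a point, let $\mathfrak k$ be the Lie algebra generated by the endomorphisms $T_X$. Decompose the tangent space orthogonally as $V_0\oplus V_1\oplus\dots\oplus V_r$, where $V_0=\ker T$ and the other summands are $\mathfrak k$-irreducible. Each $T_X$ preserves the summands and $T$ is totally skew-symmetric. Hence $T=\sum_{i\geq1}T^i$ with $T^i\in\Lambda^3V_i$.

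The modules $V_i$, $i\ge1$, are pairwise inequivalent, since the $T_X$ with $X\in V_i$ act trivially on the other summands. So the decomposition is determined by $T$ up to order, and it is preserved by the connected holonomy group of $D$. The resulting distributions are $D$-parallel and invariant under all $T_X$, hence $\LC$-parallel. Also $\LC_XT^i=-\frac16(T_X)_*T^i=0$ for $X\perp V_i$. The de Rham theorem gives the product decomposition of $(M,g,T)$.

Consider one factor $M_i$, $i\ge1$, and drop the index. If $\sigma=0$, then $\LC T=\nabla T=0$, and by \eqref{basic} the bracket $T(X,Y)$ satisfies the Jacobi identity. The resulting metric Lie algebra is simple, by irreducibility. This is case (i).

If $\sigma\ne0$, then the dimension is at least $5$, and $\mathfrak k=so(V)$ by \eqref{basic} and the theorem quoted above. The next lemma shows that (ii) or (iii) holds.

\begin{lemma}\label{spread}
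Suppose that $DT=0$, that $\dim V\geq 5$ and $\mathfrak k=so(V)$, and that the holonomy algebra of $\nabla$ is not $so(V)$. Then $M$ is a nearly parallel $G_2$--manifold with characteristic connection $D$.
\end{lemma}

\begin{proof}
Since $DT=0$, we have $R^D(X,Y)_*T=0$ and
\[
R(X,Y)=R^D(X,Y)+\tfrac19\big([T_X,T_Y]+T_{T(X,Y)}\big).
\]
So the tensor $\alpha\mapsto R(\alpha)_*T$, $\alpha\in\Lambda^2$, is algebraic in $T$ and is therefore $D$-parallel. Define $D$-parallel subbundles of $\Lambda^2$ by
\[
\mathcal N_0=\{\alpha: R(\alpha)_*T=0\},\qquad
\mathcal N_{k+1}=\{\alpha\in\mathcal N_k:[T_X,\alpha]\in\mathcal N_k\text{ for all }X\}.
\]

Let $\mathfrak m\ne0$ be the orthogonal complement of the holonomy algebra of $\nabla$. It is a $\nabla$-parallel subbundle. The curvature takes values in the holonomy algebra and $R\in S^2\Lambda^2$, so $R(\mathfrak m)=0$ and $\mathfrak m\subset\mathcal N_0$. If $\mathfrak m\subset\mathcal N_k$ and $\alpha$ is a section of $\mathfrak m$, then
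\[
\tfrac13[T_X,\alpha]=\nabla_X\alpha-D_X\alpha\in\mathcal N_k ,
\]
so $\mathfrak m\subset\mathcal N_{k+1}$. Thus $\bigcap_k\mathcal N_k$ is non-zero and invariant under $\mathfrak k=so(V)$. Since $so(V)$ is simple, $\mathcal N_0=\Lambda^2$. That is, $R(X,Y)_*T=0$ for all $X,Y$.

The Ricci identity now reads
\[
\nabla^2_{X,Y}T-\nabla^2_{Y,X}T=-\nabla_{T(X,Y)}T .
\]
Evaluate it on $(X,Y,Z)$. The left side vanishes, because $\nabla T=-\frac13\sigma$ is a $4$-form. We obtain $\sigma(Z,X,Y,T(X,Y))=0$, and by \eqref{basic} this means
\[
g\big(((T_Z)_*T)(X,Y),\,T(X,Y)\big)=0 .
\]
So the polynomial $\|T(X,Y)\|^2$ on $V\times V$ is annihilated by every $T_Z$, and hence by $so(V)$. It follows that
\[
\|T(X,Y)\|^2=c\,\big(\|X\|^2\|Y\|^2-g(X,Y)^2\big)
\]
with a constant $c>0$. Thus $c^{-1/2}T$ is a two-fold vector cross product. These exist only in dimensions $3$ and $7$, and in dimension $7$ they are the $G_2$--forms \cite{BG}. Finally, $\LC T=\frac16\sigma$ is a non-zero $4$-form, so the $G_2$--structure is nearly parallel. It is preserved by $D$.
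\end{proof}

\subsection{Parallel spinors}
The holonomy algebra of a product is the direct sum of those of its factors. Therefore a product locally has a parallel spinor if and only if each factor has one. Suppose this is the case. Then (ii) does not occur. Also $Ric=0$: as for the Levi-Civita connection, \eqref{RB} turns $e_j\cdot R(X,e_j)\psi=0$ into $Ric(X)\cdot\psi=0$.

\begin{lemma}\label{flat}
A Ricci flat factor of type (i) is locally a compact simple Lie group with a bi-invariant metric and a flat Cartan connection.
\end{lemma}

\begin{proof}
Compare \cite{MS}. Since $\nabla T=0$,
\[
R_{ijas}T_{sbc}+R_{ijbs}T_{asc}+R_{ijcs}T_{abs}=0 .
\]
Put $Z_{cjb}=T_{cis}R_{isjb}$. By \eqref{RB}, $R_{ijbs}T_{isc}=-\frac12Z_{cjb}$. Contracting the displayed equation over $i=a$ therefore gives $Z_{cjb}=Z_{bjc}$. As $Z_{cjb}$ is skew-symmetric in $j,b$, it vanishes. So $R(X,Y)$ is orthogonal to every $T_c$.

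But $R(X,Y)$ is a derivation of a simple Lie algebra, so it is a linear combination of the $T_c$. Hence $R=0$. A local parallel orthonormal frame satisfies $[e_i,e_j]=-T_{ijk}e_k$ with constant $T_{ijk}$, which proves the claim.
\end{proof}

Now consider a factor of type (iii), with its real spinor bundle of rank $8$. Let $\psi_0$ be the unit spinor of the $G_2$--structure, so that $D\psi_0=0$, and let $p$ be the orthogonal projection onto $\RR\psi_0$. Up to sign, the $G_2$--form acts on spinors as $8p-1$. After a homothety, and a change of sign of the Clifford multiplication if necessary, we may assume that $T$ acts as $2(8p-1)$. Then
\begin{equation}\label{TX}
T_X=-\tfrac12(X\cdot T+T\cdot X)=2X-8(Xp+pX),\qquad T_X\cdot\psi_0=-6X\cdot\psi_0 .
\end{equation}
On spinors, $\nabla_X=\LC_X+\frac14T_X$ and $D_X=\LC_X+\frac1{12}T_X$. Thus $D\psi_0=0$ is equivalent to $\LC_X\psi_0=\frac12X\cdot\psi_0$, the normalization in Definition~\ref{model}.

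\begin{lemma}\label{reflect}
The reflection $1-2p$ intertwines $\nabla$ with the connection $\LC_X+\frac12X$. In particular, the $\nabla$-parallel spinors are exactly
\begin{equation}\label{psi}
\psi=\chi-2\la\chi,\psi_0\ra\psi_0,\qquad\text{where}\quad \LC_X\chi=-\tfrac12X\cdot\chi .
\end{equation}
Moreover, $\nabla$ is flat if and only if $g$ has constant curvature.
\end{lemma}

\begin{proof}
For an arbitrary spinor field $\chi$, put $h=\la\chi,\psi_0\ra$ and $\rho=\LC_X\chi+\frac12X\cdot\chi$. From \eqref{TX} and the Killing equation for $\psi_0$ we get
\begin{gather*}
\nabla_X\chi=\rho-2hX\cdot\psi_0+2\la\chi,X\cdot\psi_0\ra\psi_0,\\
\nabla_X\psi_0=-X\cdot\psi_0,\qquad X(h)=\la\rho,\psi_0\ra+\la\chi,X\cdot\psi_0\ra .
\end{gather*}
Hence $\nabla_X(\chi-2h\psi_0)=\rho-2\la\rho,\psi_0\ra\psi_0$, which is the first assertion. The connection $\LC_X+\frac12X$ is flat exactly when $g$ has constant curvature $1$.
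\end{proof}

So a factor of type (iii) has a $\nabla$-parallel spinor exactly when it is a sine-cone model. Conversely, compact Lie groups with flat Cartan connections and sine-cone models both satisfy $DT=0$, hence \eqref{RB}, and they have parallel spinors. This completes the proof of Theorem~\ref{hol}.\qed

\medskip
It remains to describe the underlying metrics. Sine cones over nearly K\"ahler manifolds are well known to be nearly parallel $G_2$--manifolds; see \cite{FIMU}.

\begin{lemma}\label{sine}
Let $Y$ be a sine-cone model, normalized as in Definition~\ref{model}, and put $h=\la\chi,\psi_0\ra$. Then
\begin{equation}\label{obata}
\LC dh=-hg,\qquad \|dh\|^2=1-h^2 .
\end{equation}
Near a point with $|h|=1$ the metric is round. Near any other point it is $dt^2+\sin^2t\,g_N$, where $h=\cos t$ and $N^6$ is nearly K\"ahler with $Ric^{g_N}=5g_N$. Every such $N$ locally arises in this way. If $Y$ is complete and connected, it is the unit sphere.
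\end{lemma}

\begin{proof}
We have $X(h)=\la\chi,X\cdot\psi_0\ra$. Differentiating once more gives
\[
(\LC dh)(Z,X)=\tfrac12\la\chi,(Z\cdot X+X\cdot Z)\cdot\psi_0\ra=-h\,g(X,Z).
\]
The second equation in \eqref{obata} holds because $\psi_0,e_1\cdot\psi_0,\dots,e_7\cdot\psi_0$ is an orthonormal basis. In particular $h$ is not constant.

Where $|h|<1$, equation \eqref{obata} integrates to the stated warped product. A point with $|h|=1$ is a non-degenerate critical point. Around it the same warped product holds in polar coordinates, and smoothness forces $g_N$ to be the unit sphere. The statement for complete $Y$ is Obata's theorem \cite{Ob}.

With $x=r\cos t$ and $y=r\sin t$, the metric cone over $dt^2+\sin^2t\,g_N$ is $dx^2+dy^2+y^2g_N$, the product of a line and the cone over $N$. Killing spinors with constants $\pm\frac12$ correspond to parallel spinors of the two chiralities on the $8$-dimensional cone \cite{Bar}. On this product both kinds exist exactly when the cone over $N$ has a parallel spinor. This means that $N$ is nearly K\"ahler with $Ric^{g_N}=5g_N$ \cite{Bar,Gr}.
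\end{proof}

\section{Proof of Theorem~\ref{main} and examples}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{complete}}
Proposition~\ref{key} gives a)$\Rightarrow$c). The implication c)$\Rightarrow$b) follows from \eqref{ric}, and b)$\Rightarrow$a) is trivial.

Assume c), and apply Theorem~\ref{hol} with the parallel spinor $\psi$. Since $DT=0$, the algebraic type of $T$ is the same at all points of $M$. The possible factors with non-zero torsion are $S^3$, $SU(3)$ and a sine-cone model, of dimensions $3$, $8$ and $7$. A torsion-free factor with a parallel spinor is flat in dimension $2$. In dimension $5$ it has holonomy in $SU(2)$, so it is $\RR\times X^4$ with $X^4$ hyperk\"ahler. This gives d) and the list \eqref{list}.

Assume d). The product of a line and a sine-cone model satisfies \eqref{RB} by Theorem~\ref{hol}. If $\LC T=0$, then $\Theta=0$, $A=B=-\frac12\sigma$, and $W=0$ by \eqref{W}. So \eqref{divW} gives $\sigma=0$. Hence $\nabla T=0$, and \eqref{RB} holds.

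Each of the listed products locally has a parallel spinor, and therefore a real chiral one. This spinor defines a $Spin(7)$--structure preserved by the product connection, which by uniqueness is its torsion connection. So all the products occur. On a sine-cone model $\sigma$ vanishes nowhere, and $\LC T=\frac16\sigma$, $\nabla T=-\frac13\sigma$.

We turn to the Lee form. Since $\delta T=0$, \eqref{lee} shows that $d\theta\in spin(7)$ at a point if and only if $T_\vt\cdot\psi=0$ there. The maps $T\mapsto T\cdot\psi$ and $T\mapsto\vt$ are both non-zero $Spin(7)$-equivariant maps onto the $8$-dimensional summand of $\Lambda^3$. Hence $T\cdot\psi=c\,\vt\cdot\psi$ for a constant $c\neq0$, and
\[
T\cdot T\cdot\psi=c^2\|\vt\|^2\psi-2c\,T_\vt\cdot\psi .
\]
The last term is orthogonal to $\psi$. So $d\theta\in spin(7)$ exactly at the points where $\psi$ is an eigenspinor of $T\cdot T=\frac16\|T\|^2-2\sigma$.

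If $\sigma=0$, this holds everywhere. On $\RR\times Y$, identify the half-spinor bundle with the spinor bundle of $Y$. Then $T\cdot T=4(48p+1)$, and $\psi$ has the form \eqref{psi}, so that $\la\psi,\psi_0\ra=-h$. Thus $\psi$ is an eigenspinor exactly where $h\in\{0,\pm1\}$. By \eqref{obata} this set is nowhere dense. This proves Theorem~\ref{main}.

If $M$ is complete, the splitting of its universal cover is global. The group factors are then the simply connected groups, and a sine-cone factor is $S^7$ by Lemma~\ref{sine}. Its connection is flat by Lemma~\ref{reflect}. This proves Corollary~\ref{complete}.\qed

\begin{rmrk}
Let $\nabla$ be a metric connection with skew-symmetric torsion and a parallel spinor on a manifold of dimension $n\le8$, and suppose that \eqref{s2l2} holds. Applying Proposition~\ref{key} to the product with $\RR^{8-n}$ gives \eqref{RB}. Theorem~\ref{hol} then classifies these connections. This covers $G_2$--, $SU(3)$-- and $SU(4)$--structures with no assumption on their type or Nijenhuis tensor.
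\end{rmrk}

\subsection{Examples}

\begin{exam}
The $Spin(7)$--structures on $S^7\times\RR$ obtained above are invariant under translations. They descend to $S^7\times S^1$, where the torsion connection is flat and $\LC T\ne0$. So the hypothesis $d\theta\in spin(7)$ in \cite{IP} cannot simply be deleted. Taking for $N$ the nearly K\"ahler $S^3\times S^3$, or any other non-round nearly K\"ahler $6$-manifold, gives solutions of \eqref{s2l2} on $\RR\times(0,\pi)\times N$ with $R\neq0$ and $\nabla T\neq0$.
\end{exam}

\begin{exam}\label{cigar}
Let $(g_0,\Phi_0)$ be the flat structure on $\RR^8$, and put
\[
q=1+|x|^2,\qquad g=q^{-1}g_0,\qquad \Phi=q^{-2}\Phi_0 .
\]
The metric $g$ is complete. We have $d\Phi=\theta\wedge\Phi$ with $\theta=4du$ and $u=-\frac12\log q$. For such a conformally parallel structure, $T=\frac16\theta\ip\Phi$ \cite[Section~4]{IP}. Hence $\theta\ip T=0$, and
\[
\nabla\theta=\LC\theta=4\big(\nabla^{g_0}du-2\,du\otimes du+\|du\|_{g_0}^2\,g_0\big)=-\frac4q\,g .
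\]
Therefore $\nabla T=-\frac2{3q}\Phi$ is a nowhere vanishing $4$-form. So $R\in S^2\Lambda^2$ and $d\theta=0$, while \eqref{RB} fails, since $B=-2\Phi$ at the origin. The function $\|\theta\|^2=16|x|^2/q$ is bounded but has no maximum. The connection should be compared with the octonionic instanton of \cite{FN}.
\end{exam}

\begin{exam}\label{ten}
We use a torus bundle of the kind considered in \cite{GGP}. Let $N=\mathbb{CP}^2\times\mathbb{CP}^2$ have the product metric with $Ric^N=g_N$, and let $\omega_1,\omega_2$ be the K\"ahler forms of the factors. Put
\[
F^1=\tfrac12(\omega_1+\omega_2),\qquad F^2=\tfrac{\sqrt3}2(\omega_1-\omega_2).
\]
On $S^5\times S^5\to N$ choose linear combinations $\eta^a$ of the two Hopf connection forms with $d\eta^a=F^a$. Take
\[
g=g_N+(\eta^1)^2+(\eta^2)^2,\qquad T=\eta^a\wedge F^a .
\]
Then $\nabla\eta^a=0$, and on the horizontal bundle $\nabla$ is the pull-back of the Levi-Civita connection of $N$ plus $\eta^a\otimes F^a$. Hence $\nabla T=0$ and $R=R^N+F^a\otimes F^a\in S^2\Lambda^2$.

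One finds $Ric=(1-\frac14-\frac34)g_N=0$. For the complex structure $J$ of $N$,
\[
\tfrac12R(\cdot,\cdot,e_i,Je_i)=-(\omega_1+\omega_2)+2F^1=0 .
\]
So the holonomy lies in $SU(4)$, and $\nabla$ has parallel spinors. However, $B=\sigma=\frac12F^a\wedge F^a\ne0$. Thus, in dimension ten, \eqref{s2l2} and a parallel spinor do not imply \eqref{RB}.
\end{exam}

\section{Concluding remarks and further investigations}

Theorem~\ref{main} describes all $Spin(7)$--manifolds satisfying \eqref{s2l2}, with no further assumption. Three neighbouring questions are not settled here.

The first is the local classification under the single condition $R\in S^2\Lambda^2$. Theorem~\ref{closed} treats only closed Lee forms whose norm attains a maximum, and Example~\ref{cigar} shows that the general answer contains spaces beyond parallel torsion and the sine-cone models. The second is whether Theorem~\ref{inst} holds without compactness. The third is whether \eqref{s2l2} and a parallel spinor imply \eqref{RB} in dimension nine. The implication holds up to dimension eight and fails in dimension ten.

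\end{document}
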